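# Non-selfdual $p_1$ Yang–Mills fields on $p_2$ Schwarzschild and deSitter backgrounds: solutions with nonzero Chern–Pontryagin charge and an exact count of the magnetic solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static spherically symmetric solutions of the $p_1$-th Yang–Mills (YM) system on the Schwarzschild and deSitter backgrounds of the $p_2$-th Einstein–Hilbert (EH) system. In $d=4p_1$ we prove that non-selfdual finite action solutions with any number of nodes exist for an explicit range of nonzero Chern–Pontryagin (C-P) charges. In particular, the Charap–Duff instanton and each of its higher dimensional analogues has infinitely many radial excitations. For $SU(2)$ in four dimensions the range is sharp. We also count the purely magnetic solutions exactly, for all $p_1$, $p_2$ and $d$. Their actions are ordered and compared with the selfdual action.

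## 1 Introduction

The subject of this work is the existence of non-selfdual YM fields on fixed gravitational backgrounds. The $p$-th member of the YM hierarchy [1] has Lagrangian $\mathrm{Tr}\,F(2p)^2$, where $F(2p)$ is the $p$-fold exterior power of the curvature. We write $p=p_1$ for this label and $p_2$ for the label of the EH system which supplies the background.

Brihaye, Chakrabarti and Tchrakian [2], extending [3], found the following solutions for $p=1,2$, some in closed form and the rest numerically:

- on Schwarzschild backgrounds in $d=4p$, solutions with one and two nodes;
- on deSitter backgrounds, one-node solutions in $6\le d\le10$ for $p=1$ and in $10\le d\le16$ for $p=2$.

They expected an infinite sequence in the first case and left open whether multinode solutions exist in the second. The infinite sequence has since been established for $p=1$, $d=4$ [4, 5], and its unstable modes were counted numerically in [4]. All these fields are purely magnetic and have zero C-P charge.

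The non-Abelian solutions with nonzero charge that we know of on these backgrounds are selfdual or anti-selfdual. They include the Charap–Duff instanton [6], its analogues in $4p$ dimensions [2, 7], and the families of [7, 8]. For $p=1$ the spherically symmetric instantons were classified in [9]. Radu, Tchrakian and Yang [7] searched numerically for radial excitations of the Charap–Duff type instantons and reported that there are none. Our principal result is that on the fixed background there are infinitely many.

To state the results, put $\lambda=d-2p-1\ge1$ and

$$
\begin{aligned}
\text{Schwarzschild:}&\quad \alpha=\frac{d-2p_2-1}{p_2}>0, & M&=4p+1-d,\\
\text{deSitter:}&\quad \alpha=2, & M&=d-4p-1 .
\end{aligned}\tag{1}
$$

Let $\sigma=\frac12\big(M-\sqrt{M^2-4\lambda}\big)$ if $M^2\ge4\lambda$, and $\sigma=\infty$ otherwise. A node is a zero of the magnetic function $K$ away from the horizon.

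**A. Charged solutions.** *Take the Euclidean Schwarzschild background in $d=4p$, and an integer $k\ne0$. If $k^2\alpha^2<8p-5$, then for every $n\ge1$ there is a smooth finite action solution with C-P charge $k$ and exactly $n$ nodes. It obeys the boundary conditions (19) and is neither selfdual nor anti-selfdual. If $|k|\alpha\ge4p-2$, no solution obeys (19).*

**B. Magnetic solutions.** *If $M\le0$, the only finite action magnetic solutions regular at the horizon are $K=\pm1$. If $M>0$, they are $K=0$, $K=\pm1$, and exactly one pair $\pm K_n$ with $n$ nodes for each integer $1\le n<\sigma/\alpha$. Within the magnetic Ansatz, $K_n$ has exactly $n$ negative modes and no bounded zero mode.*

**C. Actions.** *The action of $K_n$ increases strictly with $n$ and, on Schwarzschild backgrounds, decreases strictly with $p_2$. For $d=4p$ and $p_2=p$, its ratio $S_n$ to the action of the unit charge instanton tends to $p$. For all $n$, $S_n<1$ if $p=1$ and $S_n>1$ if $p\ge2$.*

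Several of our tools are borrowed. Shooting with an energy function is familiar from Einstein–YM theory [10]. Counting solutions through the linearisation about a singular solution goes back to work on harmonic maps [11], and related YM connections on spheres were constructed in [12]. Proving uniqueness from the zeros of the shooting variation is classical [13]; see [14] for conditions on weights that give uniqueness of monotone solutions. The bound on the charge adapts the pointwise estimate of Jaffe and Taubes [15].

The magnetic solutions are treated in Section **2**, which also sets up the tools for the charged solutions of Section **3**. Actions are compared in Section **4**, using a variational formula derived in the Appendix. Section **5** contains a summary.

## 2 Magnetic solutions on fixed backgrounds

We first bring the equations on both backgrounds to a common form and count the solutions. The count is then specialised to each background.

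### 2.1 Ansätze and YM equations

With unit horizon radius, the metric is

$$
ds^2=N\,d\tau^2+N^{-1}dr^2+r^2d\Omega_{(d-2)},\qquad N=1-s^\alpha ,
$$

where $s=1/r$ for Schwarzschild and $s=r$ for deSitter. In the conventions of [7], the gauge potentials are

$$
A_0=u(r)\,\hat x_j\Sigma_{jd},\qquad A_i=\frac{1-K(r)}{r}\,\Sigma_{ij}\hat x_j ,\tag{2}
$$

with $\Sigma$ the spin generators. In this Section $u=0$. The reduced action and equation of [2] are

$$
I=\int r^{d-4p}(1-K^2)^{2p-2}\Big[2pNK'^2+\frac{\lambda}{r^2}(1-K^2)^2\Big]dr ,\tag{3}
$$

$$
\big[Nr^{d-4p}(1-K^2)^{p-1}K'\big]'=-\lambda\, r^{d-4p-2}K(1-K^2)^p .\tag{4}
$$

Regularity at the horizon means that $K$ is $C^2$ in $r$ up to $r=1$.

Introduce

$$
H=\int_0^K|1-t^2|^{p-1}dt,\qquad V=(1-K^2)^{2p},\qquad f=K(1-K^2)|1-K^2|^{p-1},
$$

and let $h$ be the value of $H$ at $K=1$. As functions of $H$,

$$
V_H=-4pf,\qquad f_H=1-(2p+1)K^2 .\tag{5}
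$$

So $f$ is odd and $C^1$, and $f_H$ decreases strictly with $|H|$. Let $h_c\in(0,h)$ be the positive zero of $f_H$.

Define $x\ge0$ by $\sqrt N=\tanh(\alpha x/2)$, so that the horizon is at $x=0$. A dot denotes $d/dx$. Put

$$
W=s^M\sqrt N,\qquad \gamma=\frac{\dot W}{W}=\frac{\alpha}{\sinh\alpha x}-M\tanh\frac{\alpha x}2 .\tag{6}
$$

Since $\dot s=-s\sqrt N$, on both backgrounds (3) and (4) become

$$
I=\int_0^\infty W\,(2p\dot H^2+\lambda V)\,dx,\qquad \ddot H+\gamma\dot H+\lambda f(H)=0 .\tag{7}
$$

For $p\ge2$, equation (4) degenerates at $K^2=1$, but this produces no additional solutions. At such a point $(H,\dot H)=(\pm h,0)$. Uniqueness for (7) then shows that no interval with $K^2\neq1$ can end there.

### 2.2 Counting the solutions

#### 2.2.1 Shooting from the horizon

The regular solutions $H_a$ are those of the Volterra equation

$$
H=a-\lambda\int_0^x\frac{dx'}{W(x')}\int_0^{x'}Wf(H)\,dx'' .
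$$

They are $C^1$ in $a$, and by symmetry we take $a\ge0$. The zeros of $H_a$ are simple when $a\neq0$.

We say that $H$ *escapes* if it enters $|H|>h$ moving outwards. From then on $W|\dot H|$ and $V$ increase, so the integrand of (7) exceeds a constant times $W+W^{-1}$. Such a solution blows up or has infinite action. This covers all $a>h$.

With $E_0=\lambda/4p$, define

$$
E=\tfrac12\dot H^2+E_0(1-V),\qquad \dot E=-\gamma\dot H^2 .\tag{8}
$$

If $M\le0$, then $\gamma>0$ and $\int W\,dx=\infty$. For $0\le a<h$, (8) gives $V\ge V(a)>0$, so the action diverges. This proves the first assertion of **B**.

Now let $M>0$. Then $W$ decays exponentially, and $\gamma$ decreases strictly from $+\infty$ to $-M$. Call its zero $x_*$. For $0<a<h$ we have $0<E<E_0$ on $[0,x_*]$, and $E$ is nondecreasing afterwards. There are two cases.

- If $E$ ever exceeds $E_0$, then $\dot H^2\ge2(E-E_0)$ stays away from zero and $H$ escapes.
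- Otherwise $|H|<h$ everywhere and $\int^\infty\dot H^2dx<\infty$. The higher derivatives in (7) are bounded, so $\dot H,\ddot H\to0$ and $H$ tends to a zero of $f$. The limit is not $0$, because $E\ge E(x_*)>0$. Hence $H\to\pm h$, $E\to E_0$, and the action is finite. We call such a solution *connecting*, and we include $a=h$ in this class.

In both cases $H_a$ has a finite number $z(a)$ of zeros. The escaping values of $a$ form an open set on which $z$ is locally constant.

We shall use the following fact twice.

**Crossing property.** *There is $\delta_0>0$ such that the following holds. Suppose that from some point on, and while $|H|\le h$,*

$$
\dot E\ge\tfrac M2\dot H^2,\qquad \dot H^2\ge2(E-E_0)+2E_0V,\qquad E>E_0-\delta_0 .\tag{9}
$$

*If $H$ then descends to $h_c$, it continues monotonically through $0$ and $-h$.*

To see this, put $V_c=V(h_c)$ and choose $\delta_0$ smaller than both $E_0V_c/2$ and $\frac M2h_c\sqrt{E_0V_c}$. While $|H|\le h_c$ we have $\dot H^2\ge E_0V_c$, so $H$ reaches $0$. On the way $E$ gains at least $\frac M2\int|\dot H|\,|dH|>\delta_0$. Thereafter $E>E_0$, and $\dot H^2$ stays away from zero.

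#### 2.2.2 The variation of a connecting solution

Let $H$ be connecting, with $0<a<h$ and $n$ zeros. By (7), every critical point with $0<|H|<h$ is a strict local maximum of $|H|$. It follows that $n\ge1$, and that $v=\dot H$ vanishes at $x=0$, once between consecutive zeros of $H$, and nowhere else. Thus $v$ has $n$ nodal intervals, the last of them unbounded.

The function $\xi=\partial H_a/\partial a$ satisfies

$$
\ddot\xi+\gamma\dot\xi+\lambda f_H\,\xi=0,\qquad \xi(0)=1 .\tag{10}
$$

For large $x$ we have $f_H<0$, so $W\xi\dot\xi$ increases. Hence either $\xi\dot\xi>0$ eventually (the growing case) or $\xi\dot\xi<0$ eventually (the decaying case). In the decaying case $\xi$ is bounded and $W|\dot\xi|$ decreases. Its limit is zero, since $\int^\infty W^{-1}dx=\infty$.

Consider the Wronskians $\omega_1=W(\xi\dot H-H\dot\xi)$ and $\omega_2=W(\xi\dot v-v\dot\xi)$. Using (7), its derivative, and (10),

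$$
\dot\omega_1=-\lambda W\xi\,(f-Hf_H),\qquad \dot\omega_2=-\dot\gamma\,W\xi v .\tag{11}
$$

Here $f-Hf_H$ has the sign of $H$, by (5), and $\dot\gamma<0$. Both Wronskians vanish at $x=0$. In the decaying case both also vanish at infinity.

Suppose that $H$ has no zero inside a bounded nodal interval of $\xi$, the first such interval starting at $x=0$. Change signs so that both functions are positive there. Then $\omega_1$ decreases strictly, starts $\le0$ and ends $\ge0$, which is impossible. In the decaying case the same argument applies to the unbounded interval. So $\xi$ has at most $n$ zeros, and at most $n-1$ if it decays.

Suppose next that $\xi$ has no zero inside a nodal interval of $v$, and again make both positive. Then $\omega_2$ starts $\ge0$ and increases strictly. On a bounded interval it must end $\le0$, which is impossible. On the unbounded interval $v/\xi$ increases while $v\to0$, so $\xi$ decays and $\omega_2\to0$, which is also impossible. So $\xi$ has at least $n$ zeros.

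We conclude that $\xi$ has exactly $n$ zeros and grows:

$$
(-1)^nH\to h,\qquad (-1)^n\xi>0,\qquad (-1)^n\dot\xi>0\quad\text{for large }x .\tag{12}
$$

Since $W|\dot\xi|$ eventually increases, $\xi$ is unbounded. Sturm's oscillation theorem now gives the assertion of **B** on modes. For $a=h$, (12) holds with $n=0$ directly from (10).

#### 2.2.3 The count

Let $\bar a$ be a connecting value with $n$ zeros, and multiply all solutions by $(-1)^n$. Choose $X$ so large that on $[X,\infty)$ we have (12), $H_{\bar a}>h_c$, $\gamma\le-M/2$ and $E>E_0-\delta_0$.

For $a$ near $\bar a$, the solution $H_a$ has $n$ zeros in $[0,X]$. At $X$, both $D=H_a-H_{\bar a}$ and $\dot D$ have the sign of $a-\bar a$. While $H_a>h_c$, the derivative of $W\dot D$ has the sign of $D$, so $|\dot D|\ge\mathrm{const}/W$. Therefore:

- for $a>\bar a$, $H_a$ escapes with no further zero;
- for $a<\bar a$, $H_a$ descends to $h_c$ and, by the crossing property, escapes after exactly one further zero.

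The connecting values thus form a closed discrete subset of $(0,h]$, and $z$ rises by one each time $a$ decreases through one of them. They can be listed as $h=a_0>a_1>a_2>\cdots$, with $z(a_n)=n$. This proves uniqueness. It also shows that $a_n$ exists exactly when $n<Z$, where $Z=\lim_{a\to0}z(a)$.

Let $\xi_0$ solve (10) with $f_H=1$. Since $f(H)/H<1$, Sturm comparison shows that $z(a)$ never exceeds the number of zeros of $\xi_0$. Since $H_a/a\to\xi_0$ locally in $C^1$, that number equals $Z$.

If $M^2<4\lambda$, then $\xi_0$ oscillates and $Z=\infty$. Otherwise put $\theta=s\,d/ds$ and $\sigma_+=M-\sigma$. The equation for $\xi_0$ reads

$$
(\theta+\sigma)(\theta+\sigma_+)\xi_0=s^\alpha(\theta+M+\alpha)\theta\,\xi_0 ,
$$

and its regular solution is

$$
\xi_0=s^{-\sigma}\,{}_2F_1(A,B;1;N),\qquad A=-\frac\sigma\alpha,\quad B=1+\frac{\sigma_+}\alpha .\tag{13}
$$

Let $j=\lceil\sigma/\alpha\rceil$. If $A=-j$, the hypergeometric function is a Jacobi polynomial with $j$ zeros in $0<N<1$. If $A$ is not an integer, three observations again give $Z=j$.

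1. The $j$-th derivative is a nonzero multiple of ${}_2F_1(A+j,B+j;1+j;N)>0$. Rolle's theorem gives $Z\le j$.
2. Comparison with the polynomial case at the smaller value $(j-1)\alpha\,[M-(j-1)\alpha]$ of $\lambda$ gives $Z\ge j-1$.
3. Since $A+B\ge1$, the function diverges as $N\to1$ with the sign of $\Gamma(A)$, which is $(-1)^j$. So $Z\equiv j \pmod 2$.

Hence $n<Z$ is equivalent to $n<\sigma/\alpha$, and **B** is proved.

### 2.3 $p_2$ Schwarzschild backgrounds

On either background,

$$
M^2-4\lambda=(d-4p-3)^2-4(2p+1).\tag{14}
$$

In the Schwarzschild case there is no nontrivial solution for $d>4p$. Every node number occurs, for every $p_2$, when

$$
4p+3-2\sqrt{2p+1}<d\le4p ,\tag{15}
$$

and this always includes $d=4p$. In lower dimensions there are $\lceil\sigma/\alpha\rceil-1$ pairs. For $p=2$, for example, the sequence is infinite in $d=7,8$ and empty in $d=6$.

### 2.4 deSitter backgrounds

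Here $\lambda=M+2p$. If $\sigma$ is finite, then $M>4$, and $\sigma>2$ is equivalent to $2(M-2)<\lambda$. If $\sigma=\infty$, this inequality holds automatically. Solutions with nodes therefore exist exactly when

$$
4p+2\le d\le 6p+4 .\tag{16}
$$

This accounts for both ranges found in [2]. By (14), there are infinitely many exactly when, in addition, $d<4p+3+2\sqrt{2p+1}$. The first cases are listed below.

| $p$ | every node number | only the one-node pair |
|---|---|---|
| 1 | $6\le d\le10$ | none |
| 2 | $10\le d\le15$ | $d=16$ |
| 3 | $14\le d\le20$ | $d=21,\,22$ |

The isolated closed form solution given in [2] for $p=2$, $d=11$ belongs to a family. For all $p\ge2$, substitution in (4) shows that the one-node solution in $d=6p-1$ is

$$
K=\frac{p-1-p\,r^2}{p-1+p\,r^2}.\tag{17}
$$

## 3 Non-selfdual YM with nonzero C-P charge

We now take the Schwarzschild background in $d=4p$ and allow $u\neq0$. Thus $\lambda=2p-1$, $M=1$ and $\dot s=-W$. After stating the boundary value problem we bound the charge. We then solve a problem with cutoffs, and finally remove them.

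### 3.1 Equations and boundary conditions

A general spherically symmetric field is an Abelian Higgs pair on the $(\tau,r)$ plane [16]. The Ansatz (2) selects the static pairs invariant under time reflection combined with charge conjugation, so the reduction is consistent. In terms of $U=(1-K^2)^{p-1}u$, the reduced Lagrangian, Eq. (2.6) of [7], is

$$
L=2pNH'^2+\frac{\lambda V}{r^2}+\frac{r^2U'^2}{\lambda}+\frac{2pK^2U^2}{N}.\tag{18}
$$

We require $u$ and $K/N^{|k|/2}$ to be smooth in $r\ge1$, and

$$
u(1)=q\equiv\frac{k\alpha}2,\qquad |K|<1,\qquad K(\infty)=\pm1,\qquad u(\infty)=0 .\tag{19}
$$

For $|k|=1$ these are the Type I conditions of [7]. For $p=1$ the bound $|K|<1$ follows from the maximum principle. The map $u\to-u$ reverses $k$, so we take $k>0$.

The angle around the horizon is $\varphi=\alpha\tau/2$. The gauge transformation which removes $u(1)$ turns $K$ into the Higgs field $Ke^{\pm ik\varphi}$. Fields obeying (19) are therefore smooth at the horizon.

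Define

$$
b_1=NH'-KU,\qquad b_2=r^2U'+\lambda(1-K^2)^p .
$$

Then

$$
L=\frac{2p\,b_1^2}{N}+\frac{b_2^2}{\lambda r^2}-2\big[U(1-K^2)^p\big]' .\tag{20}
$$

Selfduality means $b_1=b_2=0$, and the last term is the C-P density [7]. Its integral is $k\alpha$, and the period of $\tau$ is $4\pi/\alpha$. We normalise the charge so that it equals $k$. For $p_2=p$, the Charap–Duff type instanton is $K=\sqrt N$, $u=N'/2$, with $k=1$.

Selfduality or anti-selfduality would give $NK'=\pm Ku$, and then a node would force $K\equiv0$. Solutions with nodes are therefore non-selfdual, with action larger than $k\alpha$. Since $K^2$ is gauge invariant, different node numbers give inequivalent fields.

Put $Q=-r^2U'$, $y=U/W$ and $g(H)=K/(1-K^2)^{p-1}$. The equations of (18) are

$$
\ddot H+\gamma\dot H+\lambda f(H)=y^2g(H),\qquad \dot U=-WQ,\qquad \dot Q=-2p\lambda K^2y .\tag{21}
$$

### 3.2 A bound on the charge

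Let $K,u$ obey (19) and (21). The function $r^2UU'$ is nondecreasing and $U\to0$, so $U>0$ and $Q>0$. Hence $Q$ decreases. Its limit is zero, since otherwise $U\ge\mathrm{const}/r$ and $Q'$ would not be integrable. It follows that $b_2\to0$.

The field equations give

$$
b_1'=-\frac uNb_1-\frac K{r^2}b_2,\qquad b_2'=-\frac{2p\lambda K}{N}b_1 ,
$$

and therefore

$$
(Nb_2')'=\frac{2p\lambda K^2}{r^2}\,b_2-\frac{2p\lambda\,b_1^2}{N(1-K^2)^{p-1}} .
$$

Suppose that $b_2<0$ on some maximal interval. There $Nb_2'$ is nonincreasing. It is $\le0$ at the left end, also when that end is the horizon, where it vanishes. So $b_2$ is negative and nonincreasing all the way to infinity, which contradicts $b_2\to0$. We obtain

$$
Q\le\lambda(1-K^2)^p,\qquad q=\int_1^\infty\frac{Q}{r^2}\,dr<\lambda .\tag{22}
$$

This proves the last assertion of **A**. For selfdual fields with $p=1$, the corresponding bound is in [9].

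### 3.3 Solutions on a finite interval

From now on $q^2<\lambda-\frac14$, which is the condition $k^2\alpha^2<8p-5$. Fix $n\ge1$.

#### 3.3.1 The cutoffs

For $0<\delta<h/2$, modify (21) as follows.

- Set $f=0$ for $|H|>h$.
- For $|H|>h-\delta$, replace $g(H)$ by $H\,g(h-\delta)/(h-\delta)$.
- In the equation for $Q$, replace $K^2$ by the even function which equals $K^2$ for $|H|\le h-\delta$, falls linearly to $0$ at $|H|=h$, and vanishes beyond.
- Replace $y$ by $\max\{0,\min(U,qs)\}/W$.

We keep the same symbols. The nonlinearities are now globally Lipschitz. Moreover $0\le y\le q/\sqrt N$, and $g(H)\ge H\ge f(H)$ for $H\ge0$. Once $|H|$ reaches $h$, it never decreases again.

Prescribe

$$
H=a\,x^k\phi,\qquad \phi(0)=1,\qquad U(0)=q,\qquad Q(0)=c .
$$

Then

$$
\ddot\phi+\Big(\frac{2k}x+\gamma\Big)\dot\phi=\Big[y^2\frac gH-\lambda\frac fH-\frac{k(k-1)}{x^2}-\frac{k\gamma}x\Big]\phi .
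$$

The bracket is bounded at $x=0$, because $y^2=k^2/x^2+O(1)$, $\gamma=1/x+O(x)$ and $g/H=1+O(H^2)$. Also $\dot Q=O(x^{2k-1})$. The corresponding Volterra equations have a unique global solution, continuous in $a\ge0$ and $c\ge0$. At $a=0$ the ratios $g/H$ and $f/H$ are read as $1$.

Let $\Theta(x)$ be the Prüfer angle of $x^k\phi$, started in $(0,\pi/2)$. It is continuous in $(a,c)$ and passes upwards through a multiple of $\pi$ at each zero. For large $X$ we seek $(a,c)$ such that

$$
\Theta(X)=(n+1)\pi,\qquad U(X)=0 .\tag{23}
$$

#### 3.3.2 Oscillation at small amplitude

The function $\chi=\sqrt W\,x^k\phi$ satisfies

$$
\ddot\chi+\Big(\lambda\frac fH-y^2\frac gH-\frac{\gamma^2}4-\frac{\dot\gamma}2\Big)\chi=0 .
$$

As $x\to\infty$ and $H\to0$, the lower limit of the coefficient is at least $\lambda-q^2-\frac14>0$. By Sturm comparison there are constants $x_0,\ell,\eta>0$, independent of $a,c,\delta$, with the following property.

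**(O)** *If $|H|\le\eta$ on an interval of length $\ell$ in $[x_0,\infty)$, then $\phi$ has a zero inside that interval.*

In particular, $\Theta(X)>(n+1)\pi$ at $a=0$, provided that $X>1+x_0+(n+2)\ell$.

#### 3.3.3 Estimates near the horizon

Take $c_+\ge\lambda$ and $0\le c\le c_+$, and put $x_1=\frac12c_+^{-1/2}$. We have $Q\le c_+$, $q<c_+$, $W\le\alpha x/2$ and $1-s\le\alpha x^2/4$. So on $(0,x_1]$,

$$
y\ge y_-\equiv\frac{q-c_+(1-s)}W\ge\frac7{8x},\qquad x^2(y_-^2-\lambda)\ge\frac12 .
$$

Let $\psi\sim x^k$ solve $\ddot\psi+\gamma\dot\psi=(y_-^2-\lambda)\psi$. The function $w=x\dot\psi/\psi$ starts at $k\ge1$ and obeys

$$
x\dot w=(1-x\gamma)w-w^2+x^2(y_-^2-\lambda).
$$

Since $x\gamma\le1$, it cannot fall to $\frac12$ on $(0,x_1]$. So $\psi/\sqrt x$ increases there.

For $H>0$ we have $y^2g-\lambda f\ge(y_-^2-\lambda)H$. Thus $W(\psi\dot H-H\dot\psi)$ is nondecreasing from $0$, and $H/\psi$ is nondecreasing. For $a>0$ it follows that

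$$
H\ge a\psi\quad\text{and}\quad H/\sqrt x\ \text{ is increasing on }(0,x_1].\tag{24}
$$

Let $x_2\le x_1$ be the last point of $(0,x_1]$ with $H\le h$. Before $x_2$ we have $K^2\le H^2/h^2\le x/x_2$, and between $x_2$ and $x_1$ the modified $K^2$ vanishes. On $[x_1,1]$ we use $K^2\le1$. Since $y\le C/x$ on $(0,1]$,

$$
Q(x)\ge c-C(1+\log c_+)\qquad(0\le x\le1),\tag{25}
$$

with $C$ independent of $a$, $c_+$ and $\delta$. For $a=0$ this is trivial.

#### 3.3.4 The shooting argument

By (25), we can fix $c_+$ so large that $c=c_+$ gives $Q>0$ on $[0,1]$ and $U<0$ at $x=1$, for every $a$ and $\delta$. Afterwards $y=0$ and $Q$ is constant, so $U(X)<0$. For $c=0$ we have $Q\le0$, so $U(X)\ge q>0$.

Now put $a_+=h/\psi(x_1)$. By (24), $a=a_+$ gives $H(x_1)\ge h$. Then $H$ has no zero, and $\Theta(X)<\pi$. At $a=0$ we found $\Theta(X)>(n+1)\pi$.

The Poincaré–Miranda theorem states that two continuous functions on a rectangle have a common zero if the first has opposite signs on one pair of opposite sides and the second on the other pair. It yields a solution of (23) in

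$$
0<a<a_+,\qquad 0<c<c_+ .
$$

These bounds do not depend on $X$ or $\delta$. The solution has exactly $n$ zeros in $(0,X)$, and $|H|<h$ there because $H(X)=0$.

As a function of $s$, $U$ is convex, since $dU/ds=Q$ and $Q$ is nonincreasing in $x$. It would be affine on any interval where it is negative. Its boundary values $0$ and $q$ therefore give $0\le U\le qs$, so the cutoff on $y$ is inactive. Convexity also shows that $Q\ge0$ and that $U/s$ is nonincreasing in $x$. Hence $y=U/(s\sqrt N)$ is nonincreasing.

With $G(H)=\int_0^Hg\,dH\ge0$, the energy is now

$$
E=\tfrac12\dot H^2+E_0(1-V)-y^2G,\qquad \dot E=-\gamma\dot H^2-2y\dot y\,G\ge-\gamma\dot H^2 .\tag{26}
$$

The first two inequalities of (9) thus hold wherever $\gamma\le-\frac12$.

### 3.4 Removing the cutoffs

Take $X_j\to\infty$ and $\delta_j\to0$, with solutions $H_j$ whose data $(a_j,c_j)$ converge to $(a,c)$. If $a=0$, then $H_j\to0$ on compact sets, and (O) gives too many zeros. So $a>0$.

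#### 3.4.1 The limit exists

There is $x_3>0$ such that $|H_j|\le h/2$ on $[0,x_3]$ for all $j$. Beyond $x_3$, $\gamma$ is bounded.

Where $H_j\ge0$, (5) gives $f\le2p(h-H_j)$. So $\rho=-\dot H_j/(h-H_j)$ obeys

$$
\dot\rho\le2p\lambda-\gamma\rho-\rho^2 .
$$

For a constant $R$ independent of $j$, the inequality $\rho\le-R$ at one point would force $\dot\rho\le-\rho^2/2$ from then on. The function $H_j$ would keep increasing and reach $h$, contradicting $H_j(X_j)=0$. Thus $\rho>-R$. The same argument applies to $-H_j$, and we get

$$
h-|H_j|\ge\tfrac h2\,e^{-R(x-x_3)}\qquad(x_3\le x\le X_j).
$$

On each compact interval all cutoffs are therefore inactive for large $j$. The solutions converge locally in $C^1$ to a global solution of (21). It has $|H|<h$, at most $n$ zeros, $0\le U\le qs$, and nonnegative nonincreasing $y$ and $Q$. Also $G=K^2/2$ in (26).

#### 3.4.2 Behaviour at infinity

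For large $x$ we have $E\le E_0$, since otherwise $H$ would reach $\pm h$. By (26), $\dot H$ is bounded and square integrable at infinity. Let $y_\infty=\lim y$.

Suppose that $H(t_i)\to H_\infty$ with $|H_\infty|<h$ along a sequence $t_i\to\infty$. Square integrability of $\dot H$ gives $H(t_i+\cdot)\to H_\infty$ locally uniformly. Then (21) implies

$$
\lambda f(H_\infty)=y_\infty^2\,g(H_\infty).
$$

If $H_\infty=0$, (O) gives infinitely many zeros. If $H_\infty\neq0$, then $y_\infty>0$, and $Q$ drops by a fixed amount on infinitely many disjoint intervals. Both are impossible, so $H\to\pm h$.

Integrability of $\dot Q$ now forces $y_\infty=0$. Since $\dot H\to0$ along a sequence and $E$ is eventually monotone, $E\to E_0$.

#### 3.4.3 No node is lost

Suppose that the limit has fewer than $n$ zeros, and say $H\to h$. Choose $Y$ beyond the last zero such that $H(Y)>h_c$, $E(Y)>E_0-\delta_0$, and $\gamma\le-\frac12$ on $[Y,\infty)$.

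For large $j$, the solution $H_j$ has fewer than $n$ zeros in $(0,Y]$ and satisfies (9) on $[Y,X_j]$. It must vanish again before $X_j$, so it descends to $h_c$. By the crossing property it then runs monotonically to $-h$, and this contradicts $H_j(X_j)=0$. The limit therefore has exactly $n$ nodes.

#### 3.4.4 Regularity and action

Near $x=0$ the equations for $\phi$, $U$ and $Q$ have a regular singular point, with coefficients analytic in $x^2$. Their solution with data $(a,c)$ is a convergent power series in $x^2$, and hence in $r-1$. This gives the smoothness required at the horizon.

The derivation of (22) used only $U\to0$ at infinity, together with $K\to\pm1$. Since $Q$ decreases, $U\le Q/r$, and so

$$
0<u\le\frac{\lambda(1-K^2)}r\to0 .
$$

Thus (19) holds. Finally,

$$
I=\int_0^\infty W\Big(2p\dot H^2+\lambda V+\frac{Q^2}\lambda+2pK^2y^2\Big)dx
$$

is finite, because the bracket is bounded and $W$ is integrable. This completes the proof of **A**.

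For $p_2=p$ we have $\alpha=2-1/p$, and $k=\pm1$ is allowed for every $p$. For $p=1$, solutions with all node numbers exist at $k=\pm1$, and there are none for $|k|\ge2$. For $p=p_2=2$ they exist at $k=\pm1,\pm2$.

## 4 Comparison with selfdual YM

We return to the magnetic solutions and write $I_n=I[K_n]$. Let $J(x_1,\dots,x_n)$ be the minimum of (7) over functions which vanish at the given points. In the Appendix we show that, whenever $K_n$ exists,

$$
I_n=\max J(x_1,\dots,x_n)<I[0]=\frac\lambda M .\tag{27}
$$

The maximum is attained at the nodes of $K_n$, and imposing one more zero increases $J$ strictly. Hence $I_n<I_{n+1}$. If the sequence is infinite, then $a_n\to0$, and dominated convergence gives $I_n\to\lambda/M$.

In the variable $s$, the background enters the action only through the factor $1-s^\alpha$ of the derivative term. Each $J$, with its points held fixed in $s$, has a nonconstant minimiser and so increases strictly with $\alpha$. By (27), $I_n$ decreases strictly with $p_2$, as anticipated in [2].

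Now take $d=4p$ and $p_2=p$. By (20), the unit charge instanton has action $\alpha=(2p-1)/p$. So $S_n=I_n/\alpha$ increases to $p$, and $S_n<1$ when $p=1$.

For $p\ge2$ we bound $J$ from below, with one zero at $r=2$. For $|K|\le1$, put

$$
\Phi=\frac1{\Phi_0}\int_{|K|}^1(1-t^2)^{2p-1}dt,\qquad \Phi_0=\int_0^1(1-t^2)^{2p-1}dt .
$$

The substitution $1-t^2=(1-K^2)(1-\tilde t^2)$ gives $\Phi\le V$. Wallis' integrals give $8p\Phi_0^2>\pi$. Since $|\Phi'|=\sqrt V\,|H'|/\Phi_0$, any function $m(r)$ satisfies

$$
|(m\Phi)'|\le2pNH'^2+\Big(|m'|+\frac{m^2}{\pi N}\Big)V .\tag{28}
$$

Choose $m=\beta\min(1-1/r,\,1/r)$. Since $N$ is concave and increasing, $r^2m^2/N\le\beta^2/N(2)$. Moreover $\pi N(2)\ge\pi(1-2^{-3/2})>2$. If $\beta+\beta^2/2=\lambda$, the right side of (28) is therefore at most the integrand of (3).

The function $m\Phi$ vanishes at both ends and equals $\beta/2$ at $r=2$. Integrating (28) and using (27), we find

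$$
I_1\ge\beta=\sqrt{4p-1}-1 .
$$

This exceeds $\alpha=3/2$ for $p=2$, and exceeds $2>\alpha$ for $p\ge3$. Thus $S_n\ge S_1>1$, and **C** is proved.

## 5 Summary and discussion

On the $4p$-dimensional Schwarzschild backgrounds, each topological sector with $k^2\alpha^2<8p-5$ contains non-selfdual solutions with every positive number of nodes. In this range the Abelian field $K=0$, $U=q/r$ has infinitely many negative modes. For $p=k=1$, the radii of successive zeros of the linearised solution differ asymptotically by the factor $e^{\pi\sqrt2}\approx85$. This may explain why the excitations are hard to find numerically.

For purely magnetic fields the count is complete, and its dependence on $p_1$, $p_2$ and $d$ is contained in the single number $\sigma/\alpha$. In particular, multinode deSitter solutions exist, and nontrivial deSitter solutions cease to exist above $d=6p+4$.

Three questions remain open here. We have not proved uniqueness of the charged solutions. We have not treated the range $8p-5\le k^2\alpha^2<(4p-2)^2$, which contains no integer $k$ when $p=1$. Finally, the backreaction on the metric, which was also a concern of [7], is not included.

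## Appendix: A variational formula for the magnetic actions

We prove (27) by a dual form of Nehari's method [17]. Let $1\le n<Z$. Allow $0\le x_1\le\dots\le x_n\le\infty$, ignoring points at $0$ or $\infty$. The remaining points cut the half-line into pieces.

On each piece the direct method gives a minimiser with $0\le H\le h$. It solves (7), and it is either zero or positive in the interior. At an end $0$ or $\infty$, the quantity $W\dot H$ has a limit, which finite action forces to be zero.

There is at most one positive solution with these boundary conditions (cf. [18]). Indeed, on a maximal interval where $H_1>H_2$, the Wronskian $W(H_2\dot H_1-H_1\dot H_2)$ increases strictly, because $f/H$ decreases. But it starts $\ge0$ and ends $\le0$.

When a positive solution exists, it is the minimiser. For integration by parts gives, on the piece,

$$
I[H]-I[0]=2p\lambda\int W\Big(Hf-2\int_0^Hf\,dH\Big)dx<0 ,
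$$

by concavity of $f$. The nonnegative minimiser is therefore unique, and $J=I_n$ at the nodes of $K_n$.

At least one piece has a nonzero minimiser. To see this, let $z_1<z_2<\cdots$ be the zeros of $\xi_0$. Zero is not a minimiser on a piece which properly contains a bounded nodal interval of $\xi_0$. If zero were the minimiser on every piece, the $i$-th cutting point would lie at or before $z_i$. The last piece would then properly contain $(z_n,z_{n+1})$, a contradiction. It follows that $J<I[0]$, and that adding a point inside a piece with nonzero minimiser increases $J$ strictly.

The function $J$ is upper semicontinuous. A competitor can be cut off near its prescribed zeros and near infinity at arbitrarily small cost. The same holds near $x=0$ with a logarithmic cutoff, since $W=O(x)$. So $J$ attains its maximum on the compact set of configurations. By the previous paragraph, it does so at $n$ distinct interior points.

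The minimisers are unique and hence depend continuously on the points. The envelope formula then applies, and gives

$$
\frac{\partial J}{\partial x_i}=2p\,W(x_i)\big[\dot H(x_i+)^2-\dot H(x_i-)^2\big].
$$

At the maximum the slopes match in absolute value. One piece is nonzero and has nonzero slopes at its ends, so every piece is nonzero. Joining the pieces with alternating signs gives a regular finite action solution with $n$ nodes. By **B** it is $\pm K_n$, and (27) follows.
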